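\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\title{Quadri-algebras, noncrossing graphs and tuples of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\Quad}{\mathbf{Quad}}
\newcommand{\Dend}{\mathbf{Dend}}
\newcommand{\Tri}{\mathbf{TriDend}}
\newcommand{\Mould}{\mathbf{Mould}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Rt}{\mathrm{Rt}}

\begin{document}
\maketitle

ABSTRACT. We describe the operad of quadri-algebras in terms of connected noncrossing graphs. These graphs index a basis over the integers, which is stable under rotation, and we give a closed formula for the composition of two graphs. We also construct the free algebra on one generator over every black Manin product of dendriform and tridendriform operads, which covers quadri-, octo- and ennea-algebras. It has a basis of tuples of planar trees, in which all products are multiplicity-free and the coproduct has nonnegative coefficients.\\

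AMS CLASSIFICATION. 18M65; 18M80; 16T30; 05C05.

\tableofcontents

\section*{Introduction}

In a dendriform algebra, an associative product is cut into two pieces. These algebras are useful in combinatorics because their free objects are explicit. The free dendriform algebra on one generator has a basis of planar binary trees, a product of two trees is a sum of distinct trees, and one obtains the Loday--Ronco Hopf algebra \cite{Loday,LR1}. Tridendriform algebras are described in the same way by planar trees \cite{LR2}. Iterating the splitting gives the quadri-algebras of Aguiar and Loday \cite{AL}, the octo- and ennea-algebras of Leroux \cite{Leroux1,Leroux2}, and in general the algebras over the black Manin products $\Dend^{\blacksquare k}\,\blacksquare\,\Tri^{\blacksquare l}$ \cite{EG,Vallette}.

The description of the free objects for these iterated splittings has been a problem since they were defined. Aguiar and Loday conjectured that the dimension of $\Quad(n)$ is the number $1,4,23,156,1162,\ldots$ of connected noncrossing graphs on $n+1$ vertices \cite{FN}. Vallette proved this by Koszul duality \cite{Vallette}, an argument which compares generating series and attaches no operation to a graph. Foissy points out the lack of a combinatorial description of $\Quad$ in \cite{Foissy}, and Leroux poses the construction of the free ennea-algebra as an open problem in \cite{Leroux1}.

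The closest results are the following. Madariaga found a Gr\"obner basis of $\Quad$ \cite{Madariaga}. Foissy \cite{Foissy} and Vong \cite{Vong} embedded the free quadri-algebra into the algebra of permutations. Hivert and Pilaud gave normal forms for all Manin powers of $\Dend$, and described the leading permutations in this embedding \cite{HP}. In these models, a product is expanded in a basis by rewriting or by elimination. To our knowledge, no closed formula was available, nor any realization of $\Quad$ on noncrossing graphs.

We solve both problems.
\begin{itemize}
\item To each connected noncrossing graph $G$ we attach a rational function $\Phi_G$, with one factor for each edge and one for each face. These functions form a basis of $\Quad$ over $\mathbb{Z}$ (Theorem \ref{basis}). The composition is
$$G\circ_i H=G\cup H+\R(G,H)+\R(H,G),$$
where $G\cup H$ is obtained by gluing the two polygons and $\R$ is an explicit signed sum of distinct graphs (Theorem \ref{comp}).
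\item For all $k,l$, the free algebra on one generator over $\Dend^{\blacksquare k}\,\blacksquare\,\Tri^{\blacksquare l}$ has a basis of $(k+l)$-tuples of trees, which we call separable. One multiplies two tuples componentwise, by the usual rule for trees, and discards the terms which are not separable (Theorem \ref{free}). We also compute the coproduct and the operadic composition in this basis (Proposition \ref{coproduct} and Theorem \ref{straight}).
\end{itemize}
Both formulas for the operadic composition contain signs. Proposition \ref{nogo} shows that the sign-free description of $\Dend$ by restrictions and quotients of trees has no exact analogue for $\Quad$.

The tuples of trees come first, in Section 2, because they are used for the graphs in Section 3. The only result we use without proof is Chapoton's embedding of $\Dend$ into rational functions \cite{Chapoton}. The idea of attaching a rational function to a noncrossing configuration comes from the same paper, which treats noncrossing trees and plants inside $\Dend$. Our grafts play the role of the tidy operations of \cite{HP}, and the projectors in the proof of Theorem \ref{free} are modelled on the idempotent of \cite{LR3}.\\

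{\bf Notations.} \begin{enumerate}
\item $K$ is a commutative ring, and all operads are nonsymmetric. The free algebra over an operad $\PP$ on one generator $\bullet$ is identified with $\bigoplus_{n\geq 1}\PP(n)$.
\item We put $[n]=\{1,\ldots,n\}$. Intervals are nonempty sets of consecutive integers. An object defined on an interval with $p$ elements is identified with its shift to $[p]$.
\end{enumerate}

\section{Reminders on splittings, trees and moulds}

\subsection{Manin products of $\Dend$ and $\Tri$}

We fix $k,l\geq 0$ with $k+l\geq 1$. Let $\Lambda_m$ be the set of $(k+l)$-tuples of nonempty subsets of $[m]$, the first $k$ of which are singletons. For $\alpha\in\Lambda_m$, $\beta\in\Lambda_p$ and $q\in[m]$, we define $\alpha\circ_q\beta\in\Lambda_{m+p-1}$ in each coordinate as follows: the elements smaller than $q$ are kept, the elements larger than $q$ are increased by $p-1$, and $q$, if it occurs, is replaced by the set $q-1+\beta$.

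\begin{defi}
The operad $\PP=\PP_{k,l}$ is generated by binary products $\varepsilon\in\Lambda_2$, with one relation for each $\alpha\in\Lambda_3$:
\begin{equation}\label{rel}
\sum_{\varepsilon\circ_1\eta=\alpha}(x\,\eta\, y)\,\varepsilon\, z=\sum_{\varepsilon\circ_2\eta=\alpha}x\,\varepsilon\,(y\,\eta\, z).
\end{equation}
The sum of all the products is denoted by $\star$. It is associative.
\end{defi}

{\bf Examples.} We have $\PP_{1,0}=\Dend$, where $\prec$ is $\{1\}$ and $\succ$ is $\{2\}$, and $\PP_{0,1}=\Tri$. In general, (\ref{rel}) is the defining presentation of $\Dend^{\blacksquare k}\,\blacksquare\,\Tri^{\blacksquare l}$. Octo-algebras correspond to $\PP_{3,0}$ and ennea-algebras to $\PP_{0,2}$. Finally $\Quad=\PP_{2,0}$, with the conventions of \cite{Foissy}:
$$\nwarrow\;=(1,1),\qquad \swarrow\;=(1,2),\qquad \searrow\;=(2,2),\qquad \nearrow\;=(2,1).$$
Exchanging $\swarrow$ and $\nearrow$ is an automorphism of $\Quad$. Five of its nine relations are:
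\begin{gather}
(x\nwarrow y)\nwarrow z=x\nwarrow(y\star z),\quad (x\searrow y)\nwarrow z=x\searrow(y\nwarrow z),\notag\\
(x\star y)\searrow z=x\searrow(y\searrow z),\label{diag}\\
(x\nearrow y)\nwarrow z=x\nearrow(y\nwarrow z+y\swarrow z),\quad x\searrow(y\nearrow z)=(x\swarrow y+x\searrow y)\nearrow z.\label{off}
\end{gather}

\subsection{Planar trees}

A word of $n$ real numbers defines a map $T$ on the intervals $I\subseteq[n]$: the set $T(I)$ consists of the positions in $I$ at which the word takes its minimum over $I$. A \emph{tree of size $n$} is a map obtained in this way. It is \emph{binary} if all its values are singletons. This is the usual encoding of reduced planar trees with $n+1$ leaves, the elements of $[n]$ being the gaps between the leaves. We often denote a tree by one of its words. The \emph{root} of $T$ is $\Rt(T)=T([n])$. By construction:
\begin{equation}\label{choice}
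\mbox{if $I\subseteq J$ and $I$ meets $T(J)$, then $T(I)=T(J)\cap I$.}
\end{equation}

A \emph{cut} is an element $c\in[n-1]$. An interval \emph{straddles} $c$ if it contains $c$ and $c+1$. A set $S$ of cuts divides $[n]$ into intervals, called its blocks and always denoted by $I_1<\cdots<I_m$. The restriction $T|_I$ is the tree of the factor of the word at the positions $I$. The quotient $T/S$ is the tree of the word formed by the minima of the $m$ blocks. Both depend only on $T$.

Let $\Y_n$ be the set of $(k+l)$-tuples of trees of size $n$, the first $k$ of which are binary. Restrictions and quotients of tuples are taken componentwise. For $t\in\Y_n$, the \emph{pattern} $\alpha_S(t)\in\Lambda_m$ records, for each component, which blocks meet the root. We write $\alpha_c$ for $\alpha_{\{c\}}$. If the block $I_q$ straddles $c$, then (\ref{choice}) gives
\begin{equation}\label{refine}
\alpha_{S\cup\{c\}}(t)=\alpha_S(t)\circ_q\alpha_c(t|_{I_q}).
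\end{equation}

Let $\B_n$ be the module of functions $\Y_n\to K$. For $f\in\B_c$, $g\in\B_{n-c}$ and $\varepsilon\in\Lambda_2$, we put
\begin{equation}\label{prod}
(f\,\varepsilon\, g)(t)=\mathbf{1}_{\alpha_c(t)=\varepsilon}\;f(t|_{[c]})\;g(t|_{[n]\setminus[c]}).
\end{equation}
By (\ref{refine}), both sides of (\ref{rel}), applied to homogeneous $f_1,f_2,f_3$, are equal to the function
\begin{equation}\label{triple}
t\longmapsto \mathbf{1}_{\alpha_S(t)=\alpha}\;f_1(t|_{I_1})f_2(t|_{I_2})f_3(t|_{I_3}),
\end{equation}
where the sizes of the blocks of $S$ are the degrees of the $f_q$. So $\B=\bigoplus\B_n$ is a $\PP$-algebra. We denote by $\iota:\bigoplus\PP(n)\to\B$ the morphism which sends $\bullet$ to the function $1$ on the one-element set $\Y_1$.

\subsection{Moulds}

Let $\Mould(n)=\mathbb{Q}(u_1-u_0,\ldots,u_n-u_{n-1})$. The variables of \cite{Chapoton} are these differences.

\begin{theo}[Chapoton \cite{Chapoton}]\label{mould}
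For $f\in\Mould(m)$, $g\in\Mould(n)$ and $i\in[m]$, put $a=i-1$, $b=a+n$ and
$$f\circ_i g=(u_b-u_a)\,f(u_0,\ldots,u_a,u_b,\ldots,u_{m+n-1})\,g(u_a,\ldots,u_b).$$
This makes $\Mould$ an operad, with unit $1/(u_1-u_0)$. Over $\mathbb{Q}$, there is an injective morphism $\Dend\to\Mould$ such that
$$\prec\;\longmapsto\frac{1}{(u_2-u_0)(u_2-u_1)},\qquad \succ\;\longmapsto\frac{1}{(u_2-u_0)(u_1-u_0)}.$$
\end{theo}

\section{Free algebras and separable tuples of trees}

\subsection{Clean cuts and grafts}

\begin{defi}
A cut $c$ is \emph{clean} for $t\in\Y_n$ if $T(I)\subseteq[c]$ for every component $T$ of $t$ and every interval $I$ which straddles $c$ and does not meet $\Rt(T)$. The tuple $t$ is \emph{separable} if $t|_J$ has a clean cut for every interval $J$ with at least two elements. The set of separable tuples of size $n$ is denoted by $\Sep_n$.
\end{defi}

Restrictions of separable tuples are separable.\\

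{\bf Examples.} \begin{enumerate}
\item If $k+l=1$, a cut next to an element of the root is clean, so every tree is separable.
\item Among the $25$ pairs of binary trees of size $3$, only $(132,321)$ and $(321,132)$ are not separable.
\end{enumerate}

\begin{lemma}\label{graft}
\begin{enumerate}
\item If $c$ is clean for $t$ and $J$ straddles $c$, then $c$ is clean for $t|_J$.
\item Let $S$ be a set of cuts, $\alpha\in\Lambda_m$, and let $t_q$ be a tuple on $I_q$ for each $q$. There is a unique tuple $g_\alpha(t_1,\ldots,t_m)$, called their graft, which has pattern $\alpha$, has restrictions $t_1,\ldots,t_m$, and for which all cuts in $S$ are clean. It is separable if and only if all the $t_q$ are.
\item Put $\rho_S(t)=g_{\alpha_S(t)}(t|_{I_1},\ldots,t|_{I_m})$. Then $\rho_S\rho_{S'}=\rho_{S\cup S'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $I\subseteq J$ be disjoint from $T(J)$. If $I$ met $\Rt(T)$, then $T(J)=\Rt(T)\cap J$ would meet $I$. So the condition for $t$ applies to $I$.

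2. We work in one coordinate. By (\ref{choice}), the root of the graft $T$ must be $R=\bigcup_{q\in\alpha}\Rt(T_q)$, and $T(I)=R\cap I$ if $I$ meets $R$. If $I$ does not meet $R$, let $I_q$ be the first block which it meets. Cleanness forces $T(I)\subseteq I_q$, so $T(I)=T_q(I\cap I_q)$. This proves uniqueness. For existence, represent $T_q$ by a word whose letters lie strictly between $q$ and $q+1$, concatenate these words, and replace the letters at the positions $R$ by $0$. An interval either lies in a block or straddles a cut of $S$, so the last assertion follows from the first point.

3. The tree $\rho_S(T)$ has the same root as $T$. On an interval $I$ which avoids the root, its value is $T(I')$, where $I'$ is the first of the pieces into which $S$ divides $I$. Taking the first piece for $S$ and then for $S'$ gives the first piece for $S\cup S'$.
\end{proof}

\subsection{The free algebra on one generator}

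\begin{theo}\label{free}
Let $\A$ be the free $K$-module with basis $F_t$, for $t\in\bigsqcup_{n\geq1}\Sep_n$. For $r\in\Sep_c$, $s\in\Sep_{n-c}$ and $\varepsilon\in\Lambda_2$, put
$$F_r\,\varepsilon\,F_s=\sum F_t,$$
where the sum is over the $t\in\Sep_n$ such that $t|_{[c]}=r$, $t|_{[n]\setminus[c]}=s$ and $\alpha_c(t)=\varepsilon$. Then $\A$ is the free $\PP_{k,l}$-algebra generated by the tuple of size $1$.
\end{theo}

\begin{proof}
We identify $\A_n$ with the functions on $\Sep_n$, and $F_t$ with the indicator function of $t$. The products are then given by (\ref{prod}). So restriction of functions is a surjection $\B\to\A$ compatible with the products, and $\A$ is a $\PP$-algebra. Let $\varphi:\bigoplus\PP(n)\to\A$ be the composite of $\iota$ with this surjection. It is bijective in degree $1$. Let $n\geq2$, and assume that it is bijective in all degrees less than $n$.

{\it First step.} By Lemma \ref{graft}, the maps $\rho_c$ preserve $\Sep_n$, and $p_c(f)=f\circ\rho_c$ defines commuting idempotents $p_1,\ldots,p_{n-1}$ of $\A_n$. Every $t\in\Sep_n$ has a clean cut $c$. Then $\rho_c(t)=t$, so all functions in the image of $1-p_c$ vanish at $t$. Hence $\prod_c(1-p_c)=0$. Equivalently,
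$$\sum_{c}q_c=1,\qquad\mbox{where } q_c=p_c\prod_{c'<c}(1-p_{c'}).$$

{\it Second step.} Let $N_c=\bigoplus_{\varepsilon\in\Lambda_2}\PP(c)\otimes\PP(n-c)$, and let $\mu_c:N_c\to\PP(n)$ be given by the products. The images of the $\mu_c$ span $\PP(n)$. Consider the map
$$\delta_c(t)=\left(\alpha_c(t),\,t|_{[c]},\,t|_{[n]\setminus[c]}\right).$$
By Lemma \ref{graft}, it sends $\Sep_n$ onto $\Lambda_2\times\Sep_c\times\Sep_{n-c}$, and it has the same fibres as $\rho_c$. The induction hypothesis identifies $N_c$ with the functions on this product, and then $\varphi\mu_c$ becomes $f\mapsto f\circ\delta_c$. So $\varphi\mu_c$ is an isomorphism from $N_c$ onto $\mathrm{Im}(p_c)$. We define $s_c=\mu_c(\varphi\mu_c)^{-1}$ on $\mathrm{Im}(p_c)$. Thus $s_c(f)$ is the unique preimage of $f$ under $\varphi$ which lies in $\mathrm{Im}(\mu_c)$.

{\it Third step.} We show that $s_c$ and $s_{c'}$ agree on $\mathrm{Im}(p_c)\cap\mathrm{Im}(p_{c'})$, for $c<c'$. Put $S=\{c,c'\}$. A function in this intersection is invariant under $\rho_S$, so it depends only on the pattern and on the three restrictions. It is therefore a linear combination of functions $f$ of the form (\ref{triple}). Write $f_q=\varphi(x_q)$, and apply relation (\ref{rel}) to $x_1,x_2,x_3$. Its left side lies in $\mathrm{Im}(\mu_{c'})$, its right side lies in $\mathrm{Im}(\mu_c)$, and both are sent to $f$. The relation says exactly that $s_{c'}(f)=s_c(f)$.

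{\it Last step.} Put $s=\sum_c s_cq_c:\A_n\to\PP(n)$. Then $\varphi s=\sum q_c=1$. If $f\in\mathrm{Im}(p_d)$, then $q_c(f)\in\mathrm{Im}(p_c)\cap\mathrm{Im}(p_d)$, so $s(f)=\sum_c s_dq_c(f)=s_d(f)$. Hence $s\varphi$ is the identity on each $\mathrm{Im}(\mu_d)$, and so on $\PP(n)$.
\end{proof}

{\bf Example.} In the free quadri-algebra:
$$\bullet\swarrow F_{(12,21)}=F_{(123,231)}+F_{(123,321)},\qquad \bullet\swarrow F_{(21,21)}=F_{(132,231)}.$$
In the second product, the term $(132,321)$ has been discarded.

\begin{cor}\label{rank}
The map $\iota$ is injective. The module $\PP(n)$ is free of rank $|\Sep_n|$, and $f=\sum|\Sep_n|x^n$ is determined by
$$\sum_{m\geq1}(-1)^{m-1}m^k(2^m-1)^lf^m=x.$$
\end{cor}

\begin{proof}
The bijection $\varphi$ factors through $\iota$. By Lemma \ref{graft}, the number of $t\in\Sep_n$ for which all cuts of $S$ are clean is $|\Lambda_m|\prod_q|\Sep_{|I_q|}|$. For $n\geq2$, every $t\in\Sep_n$ has a clean cut, so the sum of these numbers with signs $(-1)^{|S|}$ is zero.
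\end{proof}

{\bf Remarks.} \begin{enumerate}
\item For $k+l=1$, we have $\A=\B$ and we recover the descriptions of \cite{Loday,LR2}. Consequently, for $\Quad$, the map $\iota$ is the morphism $\Quad\to\Dend\otimes\Dend$ which sends the product $(p,q)$ to $\{p\}\otimes\{q\}$. We obtain another proof of its injectivity \cite[Proposition 6]{Foissy}, valid over any ring.
\item The \emph{type} of a pair of binary trees is the pair $(i,j)$ of its roots. We say that $x\in\Quad(n)$ has type $(i,j)$ if $\iota(x)$ is supported on pairs of this type. Suppose that $x_1,x_2$ have types $(i_1,j_1)$ and $(i_2,j_2)$, with positions counted in the concatenation. By (\ref{prod}), their product $(p,q)$ has type $(i_p,j_q)$. So every monomial has a type, and $\Quad(n)$ is graded by types. By induction on monomials, the same rule gives the type of $x\circ(x_1,\ldots,x_m)$ when $x\in\Quad(m)$ has type $(p,q)$.
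\end{enumerate}

\subsection{The coproduct}

We recall the coproduct of $K1\oplus\A$ given by the construction of \cite{Loday2}. Put $x\,\varepsilon\,1=x$ if all coordinates of $\varepsilon$ are $\{1\}$, and $1\,\varepsilon\,x=x$ if all are $\{2\}$. The other products of $x\in\A$ with $1$ are zero, and $1\star1=1$. On tensors, put
$$(x\otimes y)\,\varepsilon\,(x'\otimes y')=(x\,\varepsilon\,x')\otimes(y\star y'),$$
except when $x=x'=1$, where the result is $1\otimes(y\,\varepsilon\,y')$. Then $\Delta$ is determined on $\A$ by $\Delta(\bullet)=\bullet\otimes1+1\otimes\bullet$ and $\Delta(x\,\varepsilon\,y)=\Delta(x)\,\varepsilon\,\Delta(y)$.

Let $r,s$ be tuples of sizes $p,q\geq0$, and let $V\subseteq[p+q]$ have $p$ elements. We define $r\lhd_Vs$ in each coordinate by writing a word of $r$ at the positions $V$, and a word of $s$ at the other positions, with all its letters larger than those of the first word. The result depends only on $r$, $s$ and $V$. We put $F_\emptyset=1$.

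\begin{prop}\label{coproduct}
For $t\in\Sep_n$, we have $\Delta(F_t)=\sum F_r\otimes F_s$, where the sum is over the triples $(r,s,V)$ such that $r,s$ are separable or empty and $r\lhd_Vs=t$.
\end{prop}

\begin{proof}
We first show that $r\lhd_Vs$ is separable if $r$ and $s$ are. Its restrictions have the same form, so it suffices to find one clean cut when $p+q\geq2$. If $p=0$, the tuple is $s$. If $p=1$, all components have root $V$, and a cut next to $V$ is clean. If $p\geq2$, let $c$ be clean for $r$, and let $v$ be the $c$-th element of $V$. On an interval $I$ which straddles $v$ and avoids the root, a component takes the value of the corresponding component of $r$ on $I\cap V$. This interval of $V$ either ends at $v$ or straddles the cut $c$ of $r$. In both cases the value is contained in $[v]$, so $v$ is clean.

We can now define $D(f)(r,s)=\sum_Vf(r\lhd_Vs)$ for $f\in\A$, and we have to show that $D=\Delta$. This holds on $\bullet$. Let $f=f_1\,\varepsilon\,f_2$, with $f_1$ of degree $c$, and group the sets $V$ according to $p_1=|V\cap[c]|$. The two restrictions of $r\lhd_Vs$ are $r'\lhd_{V'}s'$ and $r''\lhd_{V''}s''$, where $r$, $s$ and $V$ are cut at $p_1$, $c-p_1$ and $c$ respectively. If $p=0$, the pattern of $r\lhd_Vs$ at $c$ is that of $s$. If $p>0$, it is $\alpha_{p_1}(r)$, to be read as $(\{2\},\ldots,\{2\})$ for $p_1=0$ and as $(\{1\},\ldots,\{1\})$ for $p_1=p$. Summing over $V'$, $V''$ and $p_1$ gives $D(f)=D(f_1)\,\varepsilon\,D(f_2)$.
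\end{proof}

\subsection{The operadic composition}

A quotient of a separable tuple need not be separable, so we need a way to return to separable tuples. We extend grafts multilinearly, and define $\sigma(t)\in\mathbb{Z}\Sep_n$ for all $t\in\Y_n$ by $\sigma(t)=t$ if $n=1$, and otherwise by
$$\sigma(t)=\sum_{\emptyset\neq S\subseteq[n-1]}(-1)^{|S|+1}\sigma_S(t),\qquad \sigma_S(t)=g_{\alpha_S(t)}\left(\sigma(t|_{I_1}),\ldots,\sigma(t|_{I_m})\right).$$
Once expanded, this sum has one term for each partial bracketing of $[n]$, that is, for each face $\tau$ of the associahedron, with sign $(-1)^{\dim\tau}$. For example,
$$\sigma(132,321)=(132,231)+(123,321)-(123,231).$$

\begin{theo}\label{straight}
Identify $\PP(n)$ with $\A_n$. Let $r\in\Sep_m$, let $s_1,\ldots,s_m$ be separable, and let $S$ be the set of cuts whose blocks have the sizes of $s_1,\ldots,s_m$. Then
$$F_r\circ(F_{s_1},\ldots,F_{s_m})=\sum_t\langle r,\sigma(t/S)\rangle\,F_t,$$
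where $t$ runs over the separable tuples with restrictions $s_1,\ldots,s_m$, and $\langle r,-\rangle$ is the coefficient of $r$.
\end{theo}

\begin{proof}
We extend $\delta_c$ and $\rho_c$ linearly, and show by induction on $n$ that, for all $t\in\Y_n$,
\begin{equation}\label{sigma}
\delta_c\sigma(t)=\alpha_c(t)\otimes\sigma(t|_{[c]})\otimes\sigma(t|_{[n]\setminus[c]}).
\end{equation}
Let $S$ be a nonempty set of cuts which does not contain $c$, and let $I_q$ be the block which straddles $c$. If $\delta_c(t_q)=(\beta,t',t'')$, then Lemma \ref{graft} and (\ref{refine}) give
$$\rho_c\,g_\alpha(t_1,\ldots,t_m)=g_{\alpha\circ_q\beta}(t_1,\ldots,t',t'',\ldots,t_m).$$
With the induction hypothesis for $t|_{I_q}$, this gives $\rho_c\sigma_S(t)=\sigma_{S\cup\{c\}}(t)$. As $\delta_c\rho_c=\delta_c$, the terms $S$ and $S\cup\{c\}$ cancel in $\delta_c\sigma(t)$. Only the term $\{c\}$ remains, which proves (\ref{sigma}).

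By (\ref{sigma}), $f\mapsto f\circ\sigma$ is a morphism of algebras from $\A$ to $\B$. It agrees with $\iota$ on the generator, so $\iota(F_r)(t)=\langle r,\sigma(t)\rangle$. Finally, for $x\in\PP(m)$ and homogeneous $f_1,\ldots,f_m\in\A$, we have
$$\left(x\circ(f_1,\ldots,f_m)\right)(t)=\iota(x)(t/S)\prod_qf_q(t|_{I_q}).$$
This follows from (\ref{prod}) by induction on the monomial $x$, since the quotient commutes with restriction to a union of consecutive blocks, and preserves the patterns at the cuts of $S$.
\end{proof}

If $k+l=1$, then $\sigma$ is the identity and no sign appears. For $\Quad$, this cannot be achieved by a better choice of pairs of trees.

\begin{prop}\label{nogo}
Let $(k,l)=(2,0)$ and let $K$ be a field. There is no family of subsets $\mathcal{C}_n\subseteq\Y_n$, stable under restrictions and quotients, such that $x\mapsto\iota(x)|_{\mathcal{C}_n}$ is a bijection from $\Quad(n)$ to $K^{\mathcal{C}_n}$ for all $n$.
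\end{prop}

\begin{proof}
Such a bijection respects types, so $\mathcal{C}_n$ and $\Sep_n$ have the same number of pairs of each type. Put $a=1234$, $b=1243$, $c=1324$, $d=1342$, $e=1432$, and write $xy$ for the pair formed by $x$ and the mirror image of $y$. These are the $25$ pairs of size $4$ and type $(1,4)$. The cut $1$ is clean when $y\in\{d,e\}$, the cut $2$ when $xy\in\{a,b\}\{c,e\}$, and the cut $3$ when $x\in\{a,c\}$. Of these $17$ pairs, only $ca$ and $bd$ have a nonseparable restriction. So $\mathcal{C}_4$ must contain $15$ pairs of type $(1,4)$.

The set $\mathcal{C}_3$ omits exactly one of the four pairs of type $(1,3)$. For each of them, the table lists pairs of size $4$ which admit it as a restriction or a quotient:
$$\begin{array}{c|l}
(123,321)&\{a,b,c\}\{a,b,c\},\ da,\ ad\\
(123,231)&\{a,b\}\{b,d,e\},\ \{a,c\}\{c,d,e\},\ db\\
(132,321)&\{b,d,e\}\{a,b\},\ \{c,d,e\}\{a,c\},\ bd\\
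(132,231)&\{c,d,e\}\{b,d,e\},\ \{b,d,e\}\{c,d,e\}
\end{array}$$
Each line excludes at least $11$ pairs, so at most $14$ remain.
\end{proof}

\section{The operad of quadri-algebras and noncrossing graphs}

In this section we work over $\mathbb{Z}$. The basis and its structure constants pass to any ring by extension of scalars. By Corollary \ref{rank} and Theorem \ref{mould}, $\Quad$ is a suboperad of $\Mould\otimes\Mould$. So its elements of arity $n$ are rational functions of $u_0,\ldots,u_n$ and $v_0,\ldots,v_n$. For a pair $e=\{a,b\}$, also written $ab$, we put
$$d_e=(u_b-u_a)(v_b-v_a).$$
Then $\bullet=1/d_{01}$, and the composition is that of Theorem \ref{mould} with the factor $d_{ab}$ in place of $u_b-u_a$.

\subsection{A basis indexed by graphs}

We place the vertices $0,\ldots,n$ in this order on an oriented circle. A noncrossing graph is a set of chords, called its edges, no two of which meet inside the disc. The bounded regions of the drawing are convex polygons, called its \emph{faces}. Let $\G_n$ be the set of connected noncrossing graphs on $\{0,\ldots,n\}$. The chord $0n$ is called the \emph{base}.

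The \emph{arc} $[a,b]$ is the set of vertices met when going from $a$ to $b$ in the positive direction. A \emph{path} from $a$ to $b$ is a sequence $P=(z_0,\ldots,z_r)$ of vertices of this arc, taken in order, with $z_0=a$ and $z_r=b$. Its \emph{inner vertices} are $z_1,\ldots,z_{r-1}$. A path \emph{of a graph} is a path whose consecutive vertices are joined by edges. We put
$$\psi(P)=\sum_{1\leq q<p\leq r}(u_{z_p}-u_{z_{p-1}})(v_{z_q}-v_{z_{q-1}}).$$
For a polygon $C$ with vertices $w_0,\ldots,w_m$ in cyclic order, and $w_{m+1}=w_0$, we put
$$\chi(C)=\sum_{p=0}^{m}(u_{w_p}-u_{w_{p+1}})\,v_{w_p}.$$
This does not depend on the choice of $w_0$, and it is the opposite of the value of the formula for $\psi$ on the closed sequence $(w_0,\ldots,w_m,w_0)$. Splitting this sequence in two, we see that if $C$ is formed by a path $P$ from $a$ to $b$ and a path $P'$ from $b$ to $a$, then
\begin{equation}\label{chi}
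\chi(C)=d_{ab}-\psi(P)-\psi(P').
\end{equation}

\begin{defi}
For a connected noncrossing graph $G$ on a set of vertices of the circle, we put
$$\Phi_G=\prod_{C\ \mathrm{face\ of}\ G}\chi(C)\prod_{e\ \mathrm{edge\ of}\ G}\frac{1}{d_e}.$$
If $G$ is not connected, we put $\Phi_G=0$.
\end{defi}

{\bf Example.} The four elements of $\G_2$ give
$$\Phi_{\{02,12\}}=\;\nwarrow,\qquad\Phi_{\{01,02\}}=\;\searrow,\qquad\Phi_{\{01,12\}}=\star,\qquad\Phi_{\{01,12,02\}}=\;\nwarrow+\swarrow+\searrow.$$

Let $G$ be a connected noncrossing graph on an arc $[a,b]$, and let $W=(w_0,\ldots,w_s)$ be a path of $G$ from $a$ to $b$. We write $e_h=w_{h-1}w_h$ for its edges, and $G_h$ for the graph induced by $G$ on $[w_{h-1},w_h]$. As no edge crosses $e_h$, the graph $G_h$ is connected. The \emph{outer path} of $G$ starts at $a$ and goes at each step to the neighbour which is farthest along the arc. By induction along this path, no edge of $G$ passes over one of its inner vertices, and connectedness then ensures that it reaches $b$. So $G$ is the union of the graphs $G_h$ of its outer path.

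It follows that there are three kinds of graphs in $\G_n$.
\begin{enumerate}
\item[(I)] The base is an edge whose removal disconnects $G$. The components are arbitrary connected noncrossing graphs $G'$ and $G''$ on $\{0,\ldots,i-1\}$ and $\{i,\ldots,n\}$, for some $i$.
\item[(II)] The base is not an edge. Then $G$ is a concatenation of $m\geq2$ arbitrary graphs $G_1,\ldots,G_m$, each of which contains its own base.
\item[(III)] $G$ is obtained by adding the base to a graph of kind (II).
\end{enumerate}

\begin{theo}\label{basis}
The functions $\Phi_G$, for $G\in\G_n$, form a basis of the $\mathbb{Z}$-module $\Quad(n)$.
\end{theo}

\begin{proof}
Let $Q=\bigoplus\Quad(n)$. We denote by $Q^{\leq}$, $Q^=$, $Q^\geq$ and $Q^>$ the sums of the components of type $(i,j)$ with $i\leq j$, $i=j$, $i\geq j$ and $i>j$. Let $\pi$ be the projection on $Q^\leq$ with kernel $Q^>$.

{\it First step.} We prove by induction on $n$ that $\Phi_G\in Q$, that $\Phi_G\in Q^\leq$ if $G$ contains its base, and that $\pi(\Phi_G)=\Phi_{G\cup\{0n\}}$ if $G$ is of kind (II). For kind (I), we have
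\begin{equation}\label{kind1}
\Phi_G=\frac{\Phi_{G'}\Phi_{G''}}{d_{0n}}=\Phi_{G'}\searrow\bullet\nwarrow\Phi_{G''}\in Q^=,
\end{equation}
where a factor is omitted if its graph has a single vertex.

Let $G$ be of kind (II), with outer path $(w_0,\ldots,w_m)$. Then $\Phi_G=\Phi_{G_1}\star\cdots\star\Phi_{G_m}$. Let $\theta_{p,q}$ be the component of type $(p,q)$ of $\bullet^{\star m}$. Its image in $\Dend\otimes\Dend$ is $\theta_p\otimes\theta_q$, where $\theta_p=\bullet^{\star(p-1)}\succ\bullet\prec\bullet^{\star(m-p)}$ is the sum of the trees with root $p$. In $\Mould$,
$$\theta_p=\frac{u_p-u_{p-1}}{u_m-u_0}\prod_{h=1}^m\frac1{u_h-u_{h-1}}.$$
Putting $U_p=u_{w_p}-u_{w_{p-1}}$ and $V_q=v_{w_q}-v_{w_{q-1}}$, we obtain
$$\theta_{p,q}\circ(\Phi_{G_1},\ldots,\Phi_{G_m})=\frac{U_pV_q}{d_{0n}}\,\Phi_G.$$
All the $\Phi_{G_h}$ lie in $Q^\leq$. So this element lies in $Q^\leq$ if $p\leq q$, and in $Q^>$ if $p>q$. By (\ref{chi}), the face $C$ created by adding the base to $G$ satisfies $\chi(C)=\sum_{p\leq q}U_pV_q$. Hence $\pi(\Phi_G)=\chi(C)\Phi_G/d_{0n}=\Phi_{G\cup\{0n\}}$, which also settles kind (III).

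{\it Second step.} We show that
\begin{equation}\label{span}
Q=Q^\leq+Q\star Q=Q^\geq+Q\star Q.
\end{equation}
A monomial in $Q^>$ is either $x\nearrow y$, or $x\nwarrow y$ with $x\in Q^>$, or $x\searrow y$ with $y\in Q^>$. By (\ref{off}) and induction on the degree, each component of $Q^>$ is spanned by monomials $x\nearrow y$. Now
$$x\nearrow y=x\star y-x\nwarrow y-x\searrow y-x\swarrow y.$$
The left side has type $(i_2,j_1)$. The last three terms have types $(i_1,j_1)$, $(i_2,j_2)$ and $(i_1,j_2)$, where $i_1<i_2$ and $j_1<j_2$. An induction on the difference $i-j$ gives the first equality of (\ref{span}). The second follows by exchanging $\swarrow$ and $\nearrow$.

{\it Third step.} We show by induction on $n$ that the $\Phi_G$ span $\Quad(n)$. In degree $n$, the module $Q\star Q$ is spanned by the products $\Phi_G\star\Phi_H$, which correspond to graphs of kind (II). A monomial in $Q^=$ is either $\bullet$, or $x\nwarrow y$ with $x\in Q^=$, or $x\searrow y$ with $y\in Q^=$. By (\ref{diag}) and (\ref{kind1}), $Q^=$ is spanned by the graphs of kind (I). Applying $\pi$ to the second equality of (\ref{span}) gives $Q^\leq=Q^=+\pi(Q\star Q)$, so $Q^\leq$ is spanned by the graphs of kinds (I) and (III). The first equality of (\ref{span}) completes the induction.

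{\it Last step.} Let $g=\sum|\G_n|x^n$. The graphs which contain their base are counted by $g/(1+g)$, so kinds (II) and (III) are each counted by $g^2/(1+g)$. Thus $g=x(1+g)^2+2g^2/(1+g)$, that is,
$$x=\frac{g(1-g)}{(1+g)^3}=\sum_{m\geq1}(-1)^{m-1}m^2g^m.$$
By Corollary \ref{rank}, $\Quad(n)$ is free of rank $|\G_n|$. A spanning family with this number of elements is a basis.
\end{proof}

The cyclic permutation of the indices $0,\ldots,n$ of the variables is the tensor square of the anticyclic structure of \cite{Chapoton}, and gives the cyclic structure of $\Quad$. As $\chi$ depends only on the cyclic order, and $\star$ is the concatenation of graphs, we obtain:

\begin{cor}
The cyclic group of order $n+1$ acts on $\Quad(n)$ by rotating the graphs; in particular, $\Quad(n)$ is a permutation module over $\mathbb{Z}$. The graphs which contain their base freely generate the associative algebra $(\bigoplus\Quad(n),\star)$.
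\end{cor}

\subsection{Composition of graphs}

Let $G$ and $H$ be connected noncrossing graphs on two complementary arcs $[a,b]$ and $[b,a]$, and let $P$ be the outer path of $H$. If $W$ is a path from $a$ to $b$, a \emph{linking} from $W$ to $P$ is a noncrossing set $X$ of chords, each joining an inner vertex of $W$ to an inner vertex of $P$, such that every inner vertex of $W$ lies on at least one of them.

\begin{defi}\label{R}
We put
$$\R(G,H)=\sum_{W,A,X}(-1)^{|A|+|X|}\,L(W,A,X),\qquad L(W,A,X)=H\cup X\cup A\cup\bigcup_h(G_h\setminus e_h),$$
where $W$ is a path of $G$ from $a$ to $b$, $A$ is a subset of the set of edges of $W$, and $X$ is a linking from $W$ to $P$. We define $\R(H,G)$ by exchanging the two arcs.
\end{defi}

In words, we erase the edges of $G$ which pass over an inner vertex of $W$, we attach the inner vertices of $W$ to $H$, and we keep any subset of the edges of $W$. The graph $L(W,A,X)$ is noncrossing. It is connected, because every vertex of $W$ is joined to $H$, and every vertex of $G_h\setminus e_h$ is joined to an end of $e_h$.

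\begin{theo}\label{comp}
Identify each graph $G$ with $\Phi_G$. Let $G\in\G_m$, $H\in\G_n$ and $i\in[m]$. Glue the base of the polygon of $H$ to the side $\{i-1,i\}$ of the polygon of $G$, and call $e$ the resulting chord. Then, in $\Quad$,
$$G\circ_iH=G\cup H+\R(G,H)+\R(H,G).$$
\end{theo}

{\bf Remarks.} \begin{enumerate}
\item If $e\in H$, then $P$ has no inner vertex. The only possible path $W$ is $e$, and the two choices of $A$ cancel. So $\R(G,H)=0$. In particular, $G\circ_iH=G\cup H$ if $e$ belongs to both graphs.
\item If $e\notin H$, the graphs in $\R(G,H)$ are distinct. Indeed, $X$ is the set of edges which cross $e$, it determines $W$, and $A$ is the set of edges of $W$ which are present. If moreover $e\in G$, the term with $W=e$ and $A=\{e\}$ cancels $G\cup H$.
\item Hence all structure constants lie in $\{0,\pm1,\pm2\}$, and they lie in $\{0,\pm1\}$ as soon as $e$ belongs to one of the two graphs.
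\end{enumerate}

{\bf Example.} For $(x\star y)\nwarrow z$, we have $G=\{03,23\}$, $H=\{01,12\}$ and $e=02$. The only linking is $\{13\}$, and we obtain
\begin{align*}
\nwarrow\circ_1\star={}&\{01,12,23,03\}-2\,\{01,12,23,03,13\}\\
&-\{03,23,13\}+\{03,23,13,01\}+\{03,23,13,12\}\\
&-\{01,12,13\}+\{01,12,13,03\}+\{01,12,13,23\}.
\end{align*}

The proof uses two lemmas, which evaluate the sums over $X$ and over $W$. A linking $X$ divides the polygon formed by $W$ and $P$ into cells. Two edges of $W$ never lie in the same cell. We denote by $C_h$ the cell which contains $e_h$, and by $P_h$ the path from $w_h$ to $w_{h-1}$ formed by its other sides.

\begin{lemma}\label{linking}
Let $W=(w_0,\ldots,w_s)$ be a path from $a$ to $b$, and let $P$ be a path from $b$ to $a$ with at least one inner vertex. Then
$$\sum_X(-1)^{|X|}\prod_{h=1}^s\psi(P_h)\prod_{C}\chi(C)\prod_{f\in X}\frac1{d_f}=\psi(P),$$
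where $X$ runs over the linkings from $W$ to $P$, and $C$ over the cells other than $C_1,\ldots,C_s$.
\end{lemma}

\begin{proof}
Write $P=(z_0,\ldots,z_{r+1})$. If $s=1$, then $X=\emptyset$ and $P_1=P$.

Let $s=2$ and $w=w_1$. Put $x_p=u_{z_p}-u_w$, $y_p=v_{z_p}-v_w$ and $c_p=x_py_{p-1}$. Put $d_p=x_py_p$ for $1\leq p\leq r$, and $d_0=d_{r+1}=0$. For $i<j$, let
$$M(i,j)=\sum_{p=i+1}^jc_p-\sum_{p=i}^jd_p.$$
Expanding the definitions gives, for inner indices $i$ and $j$:
\begin{align*}
\psi(z_0,\ldots,z_j,w)&=M(0,j),&\psi(w,z_i,\ldots,z_{r+1})&=M(i,r+1),\\
\chi(w,z_i,\ldots,z_j)&=-M(i,j),&\psi(P)&=M(0,r+1)-x_{r+1}y_0.
\end{align*}
For $1\leq j\leq r+1$, let
$$Z_j=\sum_{h\geq0}\ \sum_{0<i_1<\cdots<i_h<j}\frac{M(0,i_1)M(i_1,i_2)\cdots M(i_h,j)}{d_{i_1}\cdots d_{i_h}},$$
the term $h=0$ being $M(0,j)$. A linking is a nonempty set of chords $wz_{i_1},\ldots,wz_{i_h}$, and it has $h-1$ cells other than $C_1$ and $C_2$. So the sum to be computed is $M(0,r+1)-Z_{r+1}$, and we need $Z_{r+1}=x_{r+1}y_0$.

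Put $\lambda_i=y_0/y_i$, so that $\lambda_{i-1}c_i=\lambda_id_i$ for $1\leq i\leq r$. We claim that $Z_j=\lambda_{j-1}(c_j-d_j)$. If this holds for all $i<j$, then $Z_i/d_i=\lambda_i-\lambda_{i-1}$, and summation by parts gives
\begin{align*}
Z_j&=M(0,j)+\sum_{0<i<j}(\lambda_i-\lambda_{i-1})M(i,j)\\
&=\sum_{i=0}^{j-2}\lambda_i(c_{i+1}-d_i)+\lambda_{j-1}(c_j-d_{j-1}-d_j).
\end{align*}
The last sum telescopes to $\lambda_{j-1}d_{j-1}$, which proves the claim. Hence $Z_{r+1}=\lambda_rc_{r+1}=x_{r+1}y_0$.

Let $s>2$. Fix the chords of $X$ at $w_1$, and let $z_i$ be the first of their ends on $P$. The other chords form an arbitrary linking from $(w_1,\ldots,w_s)$ to $(z_0,\ldots,z_i,w_1)$. By induction on $s$, summing over them replaces their contribution by $\psi(z_0,\ldots,z_i,w_1)$. What remains is the sum for the path $(w_0,w_1,w_s)$, which is $\psi(P)$.
\end{proof}

\begin{lemma}\label{paths}
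If $G$ is a connected noncrossing graph on $[a,b]$, then
$$\sum_W\prod_h\left(\Phi_{G_h}-\Phi_{G_h\setminus e_h}\right)=\Phi_G,$$
where $W$ runs over the paths of $G$ from $a$ to $b$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, and put $e=ab$. If $e\notin G$, every path $W$ contains all the vertices of the outer path. Both sides are then products over the pieces of the outer path, and the induction hypothesis applies to these pieces. If $e\in G$, the path $e$ contributes $\Phi_G-\Phi_{G\setminus e}$, and the other paths are those of $G\setminus e$. If $G\setminus e$ is connected, they contribute $\Phi_{G\setminus e}$ by induction. If it is not, there are no such paths and $\Phi_{G\setminus e}=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{comp}.} After gluing, $G$ and $H$ lie on two complementary arcs, and their composition is the function $d_e\Phi_G\Phi_H$. Let $P'$ and $P$ be the outer paths of $G$ and $H$. We have
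$$\Phi_{G\cup H}=\left(d_e-\psi(P)-\psi(P')\right)\Phi_G\Phi_H.$$
Indeed, if $e$ belongs to both graphs, then $\psi(P)=\psi(P')=0$ and the edge $e$ is counted twice in $\Phi_G\Phi_H$. Otherwise, the two graphs have no common edge, their union has one new face, bounded by $P$ and $P'$, and we apply (\ref{chi}). By symmetry, it is now enough to prove that
$$\sum_{W,A,X}(-1)^{|A|+|X|}\,\Phi_{L(W,A,X)}=\psi(P)\,\Phi_G\Phi_H.$$
If $e\in H$, both sides are zero. We assume that $e\notin H$.

Fix $W$ and $X$. When $A$ contains all the edges of $W$, the faces of $L(W,A,X)$ are the cells, the faces of $H$ and the faces of the $G_h$. Removing $e_h$ affects only $C_h$ and $G_h$, so the sum over $A$ is a product over $h$. If $e_h$ is kept, the contribution of $C_h$ and $G_h$ is
$$\chi(C_h)\Phi_{G_h}=\left(d_{e_h}-\psi(P_h)\right)\Phi_{G_h}.$$
If $e_h$ is removed, we claim that it is $d_{e_h}\Phi_{G_h}-\psi(P_h)\Phi_{G_h\setminus e_h}$.

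{\it First case.} The graph $G_h\setminus e_h$ is not connected. Then $C_h$ merges with the unbounded region, and the contribution is $d_{e_h}\Phi_{G_h}$, as claimed.

{\it Second case.} The graph $G_h\setminus e_h$ is connected, with outer path $P'_h$. Then $C_h$ merges with the face of $G_h$ bounded by $e_h$ and $P'_h$. By (\ref{chi}), the contribution is
$$\left(d_{e_h}-\psi(P'_h)-\psi(P_h)\right)\Phi_{G_h\setminus e_h}.$$
Again by (\ref{chi}), $(d_{e_h}-\psi(P'_h))\Phi_{G_h\setminus e_h}=d_{e_h}\Phi_{G_h}$, and the claim follows.

The signed sum of the two contributions is therefore $\psi(P_h)(\Phi_{G_h}-\Phi_{G_h\setminus e_h})$. The whole sum becomes
$$\Phi_H\sum_W\prod_h\left(\Phi_{G_h}-\Phi_{G_h\setminus e_h}\right)\sum_X(-1)^{|X|}\prod_h\psi(P_h)\prod_C\chi(C)\prod_{f\in X}\frac1{d_f}.$$
The sum over $X$ is $\psi(P)$ by Lemma \ref{linking}, and the sum over $W$ is then $\Phi_G$ by Lemma \ref{paths}. \hfill$\Box$

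\end{document}
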